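\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Riemann mapping theorem for harmonic mappings in space]
{Failure of the Riemann mapping theorem for harmonic mappings between the unit ball and a spatial domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge 3$ there is a domain in $\R^n$, with real-analytic boundary and with closure diffeomorphic to the closed ball, which is not the image of the unit ball under any harmonic homeomorphism. In fact the harmonic homeomorphic images of the unit ball are nowhere dense, in the uniform topology, among smoothly embedded balls. On the other hand, every bounded convex domain is such an image, and the mapping can be taken quasiconformal if the boundary is of class $C^{1,\alpha}$.
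\end{abstract}

\maketitle

\section{Introduction}

We write $\ip{x}{y}$ and $|x|$ for the inner product and the norm of $\R^n$, and $B(x,r)$ for an open ball. Put $B=B(0,1)$ and $S=\partial B$, and let $\sigma$ be the rotation invariant probability measure on $S$.

A mapping is \emph{harmonic} if each of its coordinates solves the Laplace equation. If $f$ is continuous on $\overline B$ and harmonic in $B$, it is recovered from $F=f|_S$ as the Poisson integral
\[
f(x)=P[F](x)=\int_S\frac{1-|x|^2}{|x-\zeta|^n}\,F(\zeta)\,d\sigma(\zeta).
\]
A diffeomorphism $f$ is \emph{quasiconformal} if the ratio of the largest and the smallest singular value of $Df$ is bounded. As in \cite{GK}, a domain has \emph{$C^{1,\alpha}$ boundary}, $0<\alpha<1$, if its closure is the image of $\overline B$ under a $C^{1,\alpha}$ diffeomorphism. Its outer unit normal is then $\alpha$-H\"older continuous.

Much is known about the regularity of harmonic quasiconformal mappings. In the plane, self-mappings of the disk are bi-Lipschitz by a theorem of Pavlovi\'c \cite{Pav}, and Kalaj \cite{Kal} obtained Lipschitz continuity for Jordan domains of class $C^{1,\alpha}$. In space, Lipschitz continuity was established for mappings of $B$ onto domains with $C^2$ boundary (see \cite{AM} and its references), and then by Gjokaj and Kalaj \cite{GK} for $C^{1,\alpha}$ boundary; see also \cite{GK2}. Recently Kalaj and Zhu \cite{KZhu} showed that for $n=3$ the Jacobian of such a mapping has no zeros.

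All these theorems start from a given mapping. Whether there is one is a case of the \emph{harmonic mapping problem} \cite{IKO}, which asks when one domain can be mapped onto another by a harmonic homeomorphism. For bounded simply connected plane domains the Riemann mapping theorem answers it, and for convex targets the Rad\'o--Kneser--Choquet theorem even allows any homeomorphic boundary values \cite{Dur}. For spherical shells it was solved in \cite{IKO2} when $n=2$ and in \cite{DLLM} when $n\ge3$. For topological balls in space both classical tools are lost. Conformal mappings are rigid, and the Poisson integral of a homeomorphism of $S$ need not be a diffeomorphism, or even injective \cite{Mel,Lau}. Early work on harmonic mappings of three-dimensional domains is in \cite{Yan1,Yan2}. Recent substitutes for the two planar theorems use pluriharmonic mappings \cite{KZho} or $n$-harmonic mappings \cite{MMR}. As far as we know, it has remained undecided whether every smooth topological ball in $\R^n$ is the image of $B$ under a harmonic homeomorphism.

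Our main result says that the answer is negative, and that the failure is typical.

\begin{theorem}\label{main}
Let $n\ge3$, and give the set of smooth embeddings $G:\overline B\to\R^n$ the metric $\max|G_1-G_2|$. The embeddings for which there is a harmonic homeomorphism of $B$ onto $G(B)$ form a nowhere dense set.

In particular, for every $\varepsilon\in(0,1)$ there is a domain $\Omega$ with real-analytic boundary and with closure diffeomorphic to $\overline B$, such that
\[
B(0,1-\varepsilon)\subset\Omega\subset B(0,1+\varepsilon)
\]
and no harmonic homeomorphism maps $B$ onto $\Omega$.
\end{theorem}

Nothing is assumed here about the distortion, the Jacobian or the boundary behaviour of the homeomorphism. Thus the class of mappings studied in \cite{GK} is empty for some analytic domains. Our second result shows that it is never empty for convex ones.

\begin{theorem}\label{convex}
Let $D,\Omega\subset\R^n$, $n\ge2$, be bounded convex domains.
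\begin{itemize}
\item[(a)] There is a Lipschitz continuous harmonic diffeomorphism $f$ of $D$ onto $\Omega$.
\item[(b)] If $D=B$ and $\Omega$ has $C^{1,\alpha}$ boundary, then $f$ can be taken in $C^{1,\alpha}(\overline B)$ and bi-Lipschitz, hence quasiconformal.
\end{itemize}
\end{theorem}

The mapping in Theorem \ref{convex} is the gradient of a convex function with constant Laplacian. Prescribing the image of a gradient is known as the second boundary value problem; see \cite{Caf,Urb,BW,vN}. The Legendre transform of our potential solves a Hessian quotient equation, so the case of smooth uniformly convex domains belongs to that theory and we claim no novelty for it. The proof given here is direct and needs neither smoothness nor uniform convexity for (a). The proof of (b) adapts from \cite{GK} the gain of an exponent $\alpha$ in the normal component, and the iteration of that gain.

The idea behind Theorem \ref{main} is the following. We take a variant of Bing's house with two rooms \cite{Bing}, a system of walls which has no free edge and yet does not separate space. An inversion makes all the walls spherical. If the image of a harmonic mapping is thin near the house, the curvature of the walls forces the boundary values to have small mean oscillation there. Since there is no free edge, the mean oscillation stays small even if the two sides of each wall are regarded as far apart. This step is modelled on the lifting of mappings with small BMO norm in the degree theory of Brezis and Nirenberg \cite{BN}. But a homeomorphism which covers the house has an interior point from which both sides of one wall are seen with equal weight, and this is a contradiction.

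Section 2 contains the preparations, and Sections 3 and 4 contain the proofs of the two theorems. We do not settle the opposite question, whether every smooth topological ball can be mapped onto $B$ by a harmonic homeomorphism.

\section{Auxiliary results}

The letter $C$ denotes constants which may change from line to line. For a continuous $u:S\to\R^N$ and $r>0$ put
\[
\|u\|_r=\sup_{\mathcal C}\frac1{\sigma(\mathcal C)^2}\int_{\mathcal C}\int_{\mathcal C}|u(\zeta)-u(\zeta')|\,d\sigma(\zeta)\,d\sigma(\zeta'),
\]
where $\mathcal C$ runs over the spherical caps of geodesic radius at most $r$. Let $\|u\|_{\BMO}=\|u\|_\pi$. We use three standard facts, in which the constants depend only on $n\ge2$ and $N$, and $\mathcal C$ is any cap of radius at most $r$:
\begin{gather}
\|u\|_{2r}\le C_1\|u\|_r,\label{chain}\\
\frac1{\sigma(\mathcal C)^2}\int_{\mathcal C}\int_{\mathcal C}|u(\zeta)-u(\zeta')|^2\,d\sigma(\zeta)\,d\sigma(\zeta')\le C_2\|u\|_r^2,\label{JN}\\
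C^{-1}\|u\|_{\BMO}^2\le\sup_{B}\big(P[|u|^2]-|P[u]|^2\big)\le C\|u\|_{\BMO}^2.\label{garsia}
\end{gather}
The first follows by covering a cap with a bounded chain of overlapping smaller caps. The second is the John--Nirenberg inequality \cite{JN}, combined with the first. The third is the equivalence of the BMO norm and the Garsia norm. It is proved for the circle in \cite[Chapter VI]{Gar}, and the same decomposition into dyadic caps works on $S$.

The first lemma is our version of the lifting argument mentioned above.

\begin{lemma}\label{lift}
There is $\delta_0=\delta_0(n,N)>0$ with the following property. Let $u:S\to\R^N$ and $w:S\to\R^{N'}$ be continuous, and let
\[
|u(\zeta)-u(\zeta')|\le|w(\zeta)-w(\zeta')|+|u(\zeta)-u(\zeta')|^2,\qquad \zeta,\zeta'\in S.
\]
If $0<\delta\le\delta_0$ and $\|w\|_{\BMO}\le\delta$, then $\|u\|_{\BMO}\le2\delta$.
\end{lemma}

\begin{proof}
Averaging the hypothesis over caps and using \eqref{JN}, we get $\|u\|_r\le\delta+C_2\|u\|_r^2$ for every $r$. By uniform continuity, $\|u\|_r\le2\delta$ for small $r$. Whenever this holds for some $r$, \eqref{chain} gives $\|u\|_{2r}\le2C_1\delta$, and therefore
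\[
\|u\|_{2r}\le\delta+4C_1^2C_2\delta^2\le2\delta,
\]
provided $\delta_0=(4C_1^2C_2)^{-1}$. Finitely many doublings finish the proof.
\end{proof}

In the next two statements $\Gamma$ is the union of distinct round spheres $\Sigma_1,\dots,\Sigma_m$ of dimension $n-1$, the set $O\subset\R^n$ is open, and $Y$ is a compact set with
\[
Y\cap O\subset\Gamma.
\]

\begin{lemma}\label{convexify}
For every $\varphi\in C_c^\infty(O)$ and $\delta>0$ there is $\Psi\in C^\infty(\R^n)$ such that, at every point of $Y$, we have $|\Psi|<\delta$ and the Hessian $D^2(\varphi+\Psi)$ is positive definite.
\end{lemma}

\begin{proof}
Let $Y_k$ be the compact set of those points of $Y$ which lie on at least $k$ of the spheres. Then $Y_{m+1}=\emptyset$ and $Y=Y_1\cup(Y\setminus O)$. We start with $\Psi=\varepsilon|y|^2$, where $\varepsilon>0$ is so small that $\Psi<\delta/2$ on $Y$. The Hessian of $\Xi=\varphi+\Psi$ is positive definite on $Y\setminus O$. Suppose that it is also positive definite on $Y_{k+1}$, where $1\le k\le m$. It is enough to show that we can make it positive definite on $Y_k$ by adding to $\Psi$ a function from $C_c^\infty(O)$ with arbitrarily small supremum norm.

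The points of $Y_k$ at which $D^2\Xi$ is not positive definite form a compact set $L\subset O$, and each of them lies on exactly $k$ spheres. For every set $I$ of $k$ indices choose
\[
\rho_I\in C_c^\infty\Big(O\setminus\bigcup_{j\notin I}\Sigma_j\Big),\qquad \rho_I=1\ \text{ on }\ L\cap\bigcap_{i\in I}\Sigma_i .
\]
Let $q_I(y)=|y-c|^2-r^2$ be the defining function of one of the spheres $\Sigma_i$, $i\in I$. A point of $Y_k$ in the support of $\rho_I$ lies on all these spheres, so $q_I$ vanishes there.

Fix a bounded smooth function $\vartheta$ on $\R$ with $\vartheta(0)=0$ and $\vartheta'(0)=\vartheta''(0)=1$. For $M>0$ put $\psi_I=M^{-1}\rho_I^2\,\vartheta(Mq_I)$. At the points of $Y_k$ we have, for every unit vector $v$,
\[
\partial_v^2\psi_I=2\rho_I^2+4\rho_I\,\partial_v\rho_I\,\partial_vq_I+M\rho_I^2(\partial_vq_I)^2\ge2\rho_I^2-\frac4M|\nabla\rho_I|^2 .
\]
Since $\sum_I\rho_I^2\ge1$ on $L$, compactness gives $a>0$ such that $D^2\Xi+2a\sum_I\rho_I^2\,\Id$ is positive definite on $Y_k$. For all large $M$ the Hessian of $\Xi+a\sum_I\psi_I$ is then positive definite on $Y_k$, and $a\sum_I\psi_I$ is uniformly $O(1/M)$.
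\end{proof}

The following theorem is the only place in the proof of Theorem \ref{main} where the Laplace equation for $f$ is used.

\begin{theorem}\label{thin}
Let $\varphi\in C_c^\infty(O)$ and $\delta>0$. There is an open set $U\supset Y$ such that every continuous $f:\overline B\to U$ which is harmonic in $B$ satisfies, with $F=f|_S$,
\[
\sup_B\big|P[\varphi\circ F]-\varphi\circ f\big|\le\delta,\qquad\|\varphi\circ F\|_{\BMO}\le\delta .
\]
\end{theorem}

\begin{proof}
Let $\delta'>0$ and let $\phi$ be one of the four functions $\pm\varphi$, $\pm\varphi^2$. Lemma \ref{convexify} gives $\Psi$ such that $|\Psi|<\delta'$ and $\Xi=\phi+\Psi$ has positive definite Hessian on an open set $U\supset Y$. We take the same $U$ for all four functions. Since $f$ is harmonic,
\[
\Delta(\Xi\circ f)=\sum_{i=1}^n\ip{D^2\Xi(f)\,\partial_if}{\partial_if}\ge0 .
\]
Hence $\Xi\circ f\le P[\Xi\circ F]$, and so $\phi\circ f-P[\phi\circ F]\le2\delta'$. Using both signs we obtain
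\[
|P[\varphi\circ F]-\varphi\circ f|\le2\delta',\qquad|P[\varphi^2\circ F]-\varphi^2\circ f|\le2\delta'.
\]
Consequently $P[\varphi^2\circ F]-P[\varphi\circ F]^2\le2\delta'(1+2\sup|\varphi|)$. By \eqref{garsia}, it remains to take $\delta'$ small.
\end{proof}

We now build the house. Let $n\ge3$, and consider in $\R^{n-1}$ the cubes
\[
Q=[0,5]^{n-1},\qquad Q_1=[1,2]^{n-1},\qquad Q_2=[3,4]^{n-1}.
\]
Denoting interiors by $^\circ$, we define
\begin{align*}
H={}&\big(\partial Q\times[-1,1]\big)\cup\big(\partial Q_1\times[-1,0]\big)\cup\big(\partial Q_2\times[0,1]\big)\\
&\cup\big((Q\setminus Q_1^\circ)\times\{-1\}\big)\cup\big((Q\setminus(Q_1^\circ\cup Q_2^\circ))\times\{0\}\big)\cup\big((Q\setminus Q_2^\circ)\times\{1\}\big),
\end{align*}
and $X=\R^n\setminus H$. The set $H$ lies in the grid hyperplanes $\{y_i=k\}$, $k\in\mathbb Z$. For $z\in\frac12\mathbb Z^n$ let $N_z$ be the open cube of side $1$ centred at $z$, with edges parallel to the axes.

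\begin{lemma}\label{house}
The set $X$ is connected. Moreover, any two points $y,y'$ in the same component of $N_z\setminus H$ can be joined in $X$ by a path of length at most $2|y-y'|$.
\end{lemma}

\begin{proof}
Since $n-1\ge2$, the upper room $(Q^\circ\setminus Q_2)\times(0,1)$ and the lower room $(Q^\circ\setminus Q_1)\times(-1,0)$ are connected. The passage $Q_1^\circ\times[-1,0]$ joins the upper room to the outside of the box $Q\times[-1,1]$, and the passage $Q_2^\circ\times[0,1]$ does the same for the lower room. These five pieces make up $X$, so $X$ is connected.

The cube $N_z$ meets only those grid hyperplanes which pass through $z$. Hence $H$ coincides in $N_z$ with a cone with vertex $z=(z',z_n)$. We list the complementary components of this cone, moving $z$ to the origin. If $z$ is on none of the three vertical walls, they are $\R^n$ or two half-spaces. Otherwise $z'$ lies on the boundary of exactly one of $Q,Q_1,Q_2$. Let $A$ be the open tangent cone of that cube at $z'$, and let $A'=\R^{n-1}\setminus\overline A$. With $\R_\pm$ the open half-lines, the components are:
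\begin{itemize}
\item $A\times\R$ and $A'\times\R$, if $z_n\notin\{-1,0,1\}$;
\item $A\times\R_+$, $A\times\R_-$ and $A'\times\R$, if $z'\in\partial Q$ and $z_n=0$;
\item $A\times\R_\mp$ and $(A'\times\R)\cup(\R^{n-1}\times\R_\pm)$, if $z'\in\partial Q$ and $z_n=\pm1$;
\item $A'\times\R_\mp$ and $(A\times\R)\cup(\R^{n-1}\times\R_\pm)$, if $z$ is on the upper, respectively lower, rim of a passage.
\end{itemize}
After reflections in coordinate hyperplanes, $A$ has the form $\{\min_{i\in I}y_i>0\}$. After other such reflections, $A'$ has the form $\{\max_{i\in I}y_i>0\}$. Therefore each component $V$ in the list satisfies $V+[0,\infty)^n\subset V$ after suitable reflections. If $y,y'\in V\cap N_z$ and $y''$ is their coordinatewise maximum, then the segments $[y,y'']$ and $[y'',y']$ lie in $V\cap N_z$. Each has length at most $|y-y'|$.
\end{proof}

Next we introduce a mapping which tells the sides of the walls apart. For $z\in Z=\frac12\mathbb Z^n\cap[-2,6]^n$ choose $\chi_z\in C_c^\infty(N_z)$ with $0\le\chi_z\le1$ and $\chi_z(y)=1$ whenever $\max_i|y_i-z_i|\le\frac14$. Let
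\[
\Theta:X\to\R^N
\]
be the mapping whose coordinates are the functions $\chi_z\mathbf 1_V$, where $z\in Z$ and $V$ is a component of $N_z\setminus H$. It is bounded and smooth on $X$, it has bounded derivative, and it vanishes outside $[-3,7]^n$. Put $O_0=(-4,8)^n$, choose $\chi\in C_c^\infty(O_0)$ equal to $1$ on $[-3,7]^n$, and let
\[
\Pi:\R^n\to\R^{n+1},\qquad\Pi(y)=(\chi(y),\chi(y)y).
\]

\begin{lemma}\label{gap}
There is a constant $C_0$ such that for all $y,y'\in X$,
\begin{equation}\label{gapineq}
|\Theta(y)-\Theta(y')|\le C_0|\Pi(y)-\Pi(y')|+|\Theta(y)-\Theta(y')|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|\Theta(y)-\Theta(y')|<1$ and, by symmetry, that $\Theta(y)\ne0$. Since $\Theta$ is bounded, we may also assume that $|\Pi(y)-\Pi(y')|$ is less than a small fixed constant. Now $y\in[-3,7]^n$ and $\Pi(y)=(1,y)$, so $\chi(y')\ge\frac12$. The identity
\[
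\chi(y')(y'-y)=\big(\chi(y')y'-y\big)+\big(1-\chi(y')\big)y
\]
gives $|y-y'|\le C|\Pi(y)-\Pi(y')|<\frac14$.

If $\dist(y,H)\ge\frac14$, the segment $[y,y']$ lies in $X$. Otherwise $\chi_z(y)=1$ for some $z\in Z$. Let $V$ be the component of $N_z\setminus H$ containing $y$. The coordinate $\chi_z\mathbf 1_V$ of $\Theta$ equals $1$ at $y$, so it is positive at $y'$. Thus $y'\in V$, and Lemma \ref{house} applies. In both cases $y$ and $y'$ are joined in $X$ by a path of length at most $2|y-y'|$. Hence $|\Theta(y)-\Theta(y')|\le C|y-y'|$, and \eqref{gapineq} follows.
\end{proof}

The last lemma is needed only for Theorem \ref{convex}(b). It is a standard refinement of \cite[Theorems 2.1 and 2.2]{GK}. We write $d(x)=1-|x|$.

\begin{lemma}\label{poisson}
Let $u$ be continuous on $\overline B$ and harmonic in $B$. Let $\eta\in S$, $\mu\in(0,1)\cup(1,2)$, and suppose that $|u(\zeta)|\le M|\zeta-\eta|^\mu$ on $S$. Put $a=0$ if $\mu<1$, and $a=2\int_Su(\zeta)|\zeta-\eta|^{-n}d\sigma(\zeta)$ if $\mu>1$. Then, with $C=C(n,\mu)$,
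\[
\big|\nabla^k\big(u(x)-a(1-\ip{x}{\eta})\big)\big|\le CM\,\frac{|x-\eta|^\mu}{d(x)^k},\qquad x\in B,\quad 0\le k\le3 .
\]
\end{lemma}

\begin{proof}
By the interior estimates on $B(x,d(x)/2)$ it suffices to treat $k=0$. Let $r=|x-\eta|$, so that $1-|x|^2\le2r$. The set $\{|\zeta-\eta|\le2r\}$ contributes at most $CMr^\mu$ to the Poisson integral. On its complement $|x-\zeta|\ge|\zeta-\eta|/2$, so for $\mu<1$ the complement also contributes at most $CMr\cdot r^{\mu-1}$.

For $\mu>1$ we use on the complement the estimate
\[
\big||x-\zeta|^{-n}-|\eta-\zeta|^{-n}\big|\le Cr|\zeta-\eta|^{-n-1},
\]
together with $\int_{|\zeta-\eta|\le2r}|u||\zeta-\eta|^{-n}d\sigma\le CMr^{\mu-1}$. This gives $|u(x)-\frac a2(1-|x|^2)|\le CMr^\mu$. Finally, $1-|x|^2=2(1-\ip{x}{\eta})-r^2$ and $|a|\le CM$.
\end{proof}

\section{Proof of the main result - Theorem \ref{main}}

Let $T$ be the inversion in the unit sphere centred at $(\frac{17}2,\dots,\frac{17}2)$, followed by an arbitrary similarity. The centre lies outside $\overline{O_0}$ and on no grid hyperplane. So $T$ is a diffeomorphism near $\overline{O_0}$, and it maps the grid hyperplanes which meet $O_0$ into finitely many round spheres. Let $\Gamma$ be the union of these spheres, and put
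\[
O=T(O_0),\qquad\widetilde H=T(H)\subset O\cap\Gamma .
\]
The set $O\setminus\Gamma$ is a finite union of disjoint \emph{cells}, the images of the open unit cubes of the grid in $O_0$. We first prove that a harmonic homeomorphism cannot cover $\widetilde H$ and leave out most of every cell.

\begin{theorem}\label{obstruction}
Let $\overline O\subset B(0,R)$. There is a compact set $E\subset O\setminus\Gamma$ such that no harmonic homeomorphism maps $B$ onto a domain $\Omega$ with
\[
\widetilde H\subset\Omega\subset B(0,R)\setminus E .
\]
\end{theorem}

\begin{proof}
Let $b=(\frac12,\dots,\frac12,-1)\in Z$. The floor of the house cuts $N_b$ into an upper half $V_+$ and a lower half $V_-$. On $X$ define
\[
\tau=\chi_b\mathbf 1_{V_+}-\chi_b\mathbf 1_{V_-}.
\]
This is the difference of two coordinates of $\Theta$, and $|\tau|=\chi_b$. We denote by $\widetilde\Theta,\widetilde\Pi,\widetilde\tau,\widetilde\chi_b$ the compositions of $\Theta,\Pi,\tau,\chi_b$ with $T^{-1}$, extended by zero outside $O$. Then $\widetilde\Pi$ and $\widetilde\chi_b$ are smooth with compact support in $O$, while $\widetilde\Theta$ and $\widetilde\tau$ are continuous on $\R^n\setminus\widetilde H$. Inequality \eqref{gapineq} holds for $\widetilde\Theta$ and $\widetilde\Pi$ on $\R^n\setminus\widetilde H$.

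Let $0<\delta\le\delta_0$ be a small number, to be fixed at the end in terms of $n$ and $N$ only. The compact set $Y=\overline{B(0,R)}\setminus(O\setminus\Gamma)$ satisfies $Y\cap O\subset\Gamma$. Apply Theorem \ref{thin} to $\widetilde\chi_b$ and to the coordinates of $\widetilde\Pi$. We obtain an open set $U\supset Y$ such that
\begin{equation}\label{small}
\|C_0\,\widetilde\Pi\circ F\|_{\BMO}\le\delta,\qquad\sup_B\big|P[\widetilde\chi_b\circ F]-\widetilde\chi_b\circ f\big|\le\delta
\end{equation}
for every continuous $f:\overline B\to U$ which is harmonic in $B$. Put
\[
\gamma(t)=T(b+te_n),\qquad E=\big(\overline{B(0,R)}\setminus U\big)\cup\big\{\gamma(-\tfrac14),\gamma(\tfrac14)\big\}.
\]
The points $b\pm\frac14e_n$ have no integer coordinate, so $E$ is a compact subset of $O\setminus\Gamma$.

Suppose that $f$ is a harmonic homeomorphism of $B$ onto a domain $\Omega$ as in the statement. The set $f^{-1}(\widetilde H)$ is compact. After replacing $f(x)$ by $f(rx)$ with $r$ close to $1$, we may therefore assume that $f$ is continuous and injective on $\overline B$ and that
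\[
\widetilde H\subset f(B),\qquad f(\overline B)\subset B(0,R)\setminus E\subset U .
\]
In particular $F=f|_S$ omits $\widetilde H$, and $\widetilde\Theta\circ F$ is continuous. By \eqref{gapineq} and \eqref{small}, Lemma \ref{lift} applies to $u=\widetilde\Theta\circ F$ and $w=C_0\widetilde\Pi\circ F$. Hence $\|\widetilde\Theta\circ F\|_{\BMO}\le2\delta$, and so
\begin{equation}\label{tausmall}
\|\widetilde\tau\circ F\|_{\BMO}\le4\delta .
\end{equation}

We have $\gamma(0)\in\widetilde H\subset f(B)$ and $\gamma(\pm\frac14)\notin f(\overline B)$. So there are $-\frac14<t_-<0<t_+<\frac14$ such that $\gamma(t)\in f(B)$ for $t_-<t<t_+$ and $\gamma(t_\pm)\in f(S)$. The path $f^{-1}\circ\gamma$, defined on $[t_-,t_+]$, runs through $B$ and has its endpoints on $S$. At these endpoints $\widetilde\tau\circ F$ takes the values $-1$ and $1$. Since $P[\widetilde\tau\circ F]$ is continuous on $\overline B$, there is a point $x\in B$ on the path with
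\[
P[\widetilde\tau\circ F](x)=0 .
\]
Also $\widetilde\chi_b(f(x))=1$, because $f(x)=\gamma(t)$ with $|t|<\frac14$. Now \eqref{small}, the Cauchy--Schwarz inequality, \eqref{garsia} and \eqref{tausmall} give
\[
1-\delta\le P[\widetilde\chi_b\circ F](x)=P[|\widetilde\tau\circ F|](x)\le\Big(P[|\widetilde\tau\circ F|^2](x)\Big)^{1/2}\le C\delta ,
\]
where $C$ depends only on $n$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_0:\overline B\to\R^n$ be a smooth embedding, let $\Omega_0=G_0(B)$, and let $\varepsilon>0$. Take a ball $B_0$ of diameter less than $\varepsilon$ centred on $\partial\Omega_0$. Both $B_0\cap\Omega_0$ and $B_0\setminus\overline{\Omega_0}$ are nonempty open sets. Choose the similarity in $T$ so that $\overline O\subset B_0\cap\Omega_0$. Choose $R$ with $\overline{\Omega_0}\cup\overline{B_0}\subset B(0,R)$, and let $E$ be given by Theorem \ref{obstruction}.

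By Lemma \ref{house}, $H$ does not separate the sphere $\R^n\cup\{\infty\}$, and hence neither does $\widetilde H$. Since $\widetilde H$ is a compact subset of the ball $B_0$, the open set $B_0\setminus\widetilde H$ is connected. The compactly supported diffeomorphisms of a connected manifold of dimension at least two act transitively on $k$-tuples of distinct points, for every $k$. So there is a diffeomorphism $\Lambda_1$, with compact support in $B_0\setminus\widetilde H$, which sends the centres of all the cells into $B_0\setminus\overline{\Omega_0}$. It sends small neighbourhoods of the centres into the same set.

Each cell is diffeomorphic to an open cube and meets $E$ in a compact set. The flow of a radial vector field in each cube, cut off near the faces, gives a diffeomorphism $\Lambda_2$ with compact support in $O\setminus\Gamma$ which maps $E$ into those small neighbourhoods. Thus $\Lambda=\Lambda_1\circ\Lambda_2$ is the identity on $\widetilde H$ and outside $B_0$, and $\Lambda(E)\cap\overline{\Omega_0}=\emptyset$. The smooth embedding $G_1=\Lambda^{-1}\circ G_0$ satisfies $\max|G_1-G_0|<\varepsilon$ and
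\begin{equation}\label{between}
\widetilde H\subset G_1(B),\qquad G_1(\overline B)\subset B(0,R)\setminus E .
\end{equation}

Both inclusions remain true for every embedding $G$ which is uniformly close enough to $G_1$. For the second this follows from compactness. For the first it follows from the stability of the Brouwer degree, which is $\pm1$ at the points of the compact set $\widetilde H$. By Theorem \ref{obstruction}, no harmonic homeomorphism maps $B$ onto $G(B)$ for any such $G$. This proves that the set in the theorem is nowhere dense.

For the last assertion let $G_0$ be the identity, and let $G$ be a polynomial mapping close to $G_1$ in $C^1(\overline B)$. Then $G$ is an embedding which satisfies \eqref{between}, and $|G(x)-x|<\varepsilon$ on $\overline B$. The domain $\Omega=G(B)$ has real-analytic boundary and lies in $B(0,1+\varepsilon)$. It contains $B(0,1-\varepsilon)$, again by the degree.
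\end{proof}

\section{Proof of Theorem \ref{convex}}

\begin{proof}[Proof of (a)]
Assume that $0\in D$, and let $h(v)=\sup_{p\in\Omega}\ip{p}{v}$. Let $\mathcal K$ be the set of convex functions $V:\R^n\to\R$ such that $V(x)-V(y)\le h(x-y)$ for all $x,y$. It contains $h$, and its members are uniformly Lipschitz. Hence $\mathcal K_0=\{V\in\mathcal K:V(0)=0\}$ is a nonempty compact convex set in the topology of locally uniform convergence.

Let $\mathcal M_\varepsilon V(x)$ be the mean value of $V$ over $B(x,\varepsilon)$, and put
\[
\mathcal LV(x)=\min_{y\in\overline D}\{V(y)+h(x-y)\}.
\]
Both operators map $\mathcal K$ continuously into itself. For $\mathcal L$ this uses the convexity of $\overline D$ and the sublinearity of $h$. Moreover, for $V\in\mathcal K$ we have $\mathcal LV\ge V$, with equality on $\overline D$. The Schauder--Tychonoff theorem, applied on $\mathcal K_0$ to $V\mapsto\mathcal{LM}_\varepsilon V-\mathcal{LM}_\varepsilon V(0)$, gives $V_\varepsilon\in\mathcal K_0$ and $\lambda_\varepsilon\in\R$ with
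\[
\mathcal{LM}_\varepsilon V_\varepsilon=V_\varepsilon+\lambda_\varepsilon .
\]
Therefore $\mathcal M_\varepsilon V_\varepsilon-V_\varepsilon\le\lambda_\varepsilon$ in $\R^n$, with equality in $D$.

Along a sequence $\varepsilon\to0$ we have $V_\varepsilon\to W\in\mathcal K_0$. The operator $\mathcal M_\varepsilon$ is symmetric, and $2(n+2)\varepsilon^{-2}(\mathcal M_\varepsilon\phi-\phi)\to\Delta\phi$ uniformly for test functions $\phi$. A test function supported in $D$ with nonzero integral shows that $2(n+2)\varepsilon^{-2}\lambda_\varepsilon$ has a finite limit $c$. In the limit,
\begin{equation}\label{limit}
\Delta W\le c\ \text{ in }\R^n,\qquad\Delta W=c\ \text{ in }D,\qquad\mathcal LW=W,
\end{equation}
the first two relations holding in the sense of distributions. Since $W$ is convex, mollification gives
\begin{equation}\label{hess}
0\le D^2W\le c\,\Id .
\end{equation}
Thus $f=\nabla W$ is Lipschitz on $\R^n$ and harmonic in $D$. As $W\in\mathcal K$, the values of $f$ lie in $\overline\Omega$.

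Let $x\notin\overline D$. By \eqref{limit} and convexity there is $y\in\overline D$ with
\[
h(x-y)=W(x)-W(y)\le\ip{f(x)}{x-y}.
\]
Since $x\ne y$, the point $f(x)$ cannot lie in the open set $\Omega$. By continuity, $f(\R^n\setminus D)\subset\partial\Omega$.

Let $p\in\Omega$. Then $h(v)-\ip pv\ge\dist(p,\partial\Omega)|v|$. In view of $\mathcal LW=W$, the function $W(x)-\ip px$ tends to $+\infty$ as $|x|\to\infty$. At its minimum point $f(x)=p$, and this forces $x\in D$. So $f(D)\supset\Omega$.

For a unit vector $\xi$, the function $\partial_\xi^2W$ is harmonic and nonnegative in $D$. If it had a zero, it would vanish identically. Then $\det Df\equiv0$ in $D$, and $f(D)$ would have measure zero, which is false. Hence $Df=D^2W$ is positive definite in $D$. It follows that $f$ is injective and open on the convex set $D$. Its image is an open subset of $\overline\Omega$ containing $\Omega$, so it equals $\Omega$.
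\end{proof}

\begin{proof}[Proof of (b)]
Let $f=\nabla W$ be the mapping just constructed, with $D=B$. It is Lipschitz and maps $S$ into $\partial\Omega$. For $\eta\in S$ let $\beta_\eta$ be the outer unit normal of $\Omega$ at $f(\eta)$. Then $|\beta_\eta-\beta_\zeta|\le C|\eta-\zeta|^\alpha$.

\smallskip
\textbf{1st step: the normal component.}
The harmonic function $v_\eta(x)=\ip{\beta_\eta}{f(\eta)-f(x)}$ is positive in $B$. By the convexity of $\Omega$,
\[
0\le v_\eta(\zeta)\le\ip{\beta_\eta-\beta_\zeta}{f(\eta)-f(\zeta)}\le C|\zeta-\eta|^{1+\alpha},\qquad\zeta\in S .
\]
Apply Lemma \ref{poisson} with $\mu=1+\alpha$. The corresponding coefficient satisfies
\[
a_\eta\ge2^{1-n}v_\eta(0)\ge2^{1-n}\dist(f(0),\partial\Omega)>0 .
\]
Since $Df$ is symmetric, $\nabla v_\eta=-Df\,\beta_\eta$. Therefore
\begin{equation}\label{normal}
\lim_{r\to1}Df(r\eta)\beta_\eta=a_\eta\eta,\qquad|\nabla^3v_\eta(x)|\le C\frac{|x-\eta|^{1+\alpha}}{d(x)^3},
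\end{equation}
with $C$ independent of $\eta$. By \eqref{hess} we have $|Df\beta_\eta|^2\le c\ip{Df\beta_\eta}{\beta_\eta}$, and in the limit $a_\eta\le c\ip{\eta}{\beta_\eta}$. Hence $\ip{\eta}{\beta_\eta}\ge\kappa$ for a constant $\kappa\in(0,1]$.

If $x\in\overline B$ and $|x-\eta|\le\kappa/2$, then $\ip{x}{\beta_\eta}\ge\kappa/2$. Expanding $1-|x-s\beta_\eta|^2$, we find
\begin{equation}\label{depth}
d(x-s\beta_\eta)\ge\frac\kappa4\,(d(x)+s),\qquad0\le s\le\frac\kappa2 .
\end{equation}

\smallskip
\textbf{2nd step: $f\in C^{1,\alpha}(\overline B)$.}
Let $x=r\eta\in B$ with $d(x)\le\kappa/2$. Since $f$ is a gradient, $\partial_{\beta_\eta}\partial_i\partial_jf_k=-\partial_i\partial_j\partial_kv_\eta$. We integrate this along the segment $x-s\beta_\eta$, $0\le s\le\kappa/2$, which ends in a fixed compact subset of $B$. By \eqref{normal} and \eqref{depth},
\begin{equation}\label{second}
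|\nabla^2f(x)|\le C+C\int_0^{\kappa/2}(d(x)+s)^{\alpha-2}\,ds\le Cd(x)^{\alpha-1}.
\end{equation}
The resulting bound holds in all of $B$. By the Hardy--Littlewood criterion (see \cite[Lemma 2.5]{GK}), $Df\in C^\alpha(\overline B)$. In particular $Df(\zeta)\beta_\zeta=a_\zeta\zeta$ for all $\zeta\in S$.

\smallskip
\textbf{3rd step: $Df$ is positive definite on $S$.}
Suppose that $Df(\eta)\xi=0$ for some $\eta\in S$ and some unit vector $\xi$, and write $\beta=\beta_\eta$. Then $a_\eta\ip\xi\eta=\ip{Df(\eta)\xi}{\beta}=0$. Define
\[
Jx=\ip x\eta\xi-\ip x\xi\eta,\qquad g(x)=Df(x)Jx,\qquad q=\ip\beta g .
\]
The matrix $J$ is skew-symmetric, so $g$ is the derivative of $f$ along a family of rotations and is harmonic. It belongs to $C^\alpha(\overline B)$, and $g(\eta)=0$. On $S$ we have $\ip{\beta_\zeta}{g(\zeta)}=a_\zeta\ip{\zeta}{J\zeta}=0$, and thus
\begin{equation}\label{gain}
|q(\zeta)|\le C|\zeta-\eta|^\alpha|g(\zeta)|,\qquad\zeta\in S .
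\end{equation}
Differentiation, with $Df=D^2W$, gives
\begin{equation}\label{transport}
\partial_\beta g=\nabla q+(Df\,J+J\,Df)\beta .
\end{equation}

We claim that for every $\omega\in(0,1)$,
\begin{equation}\label{claim}
|g(\zeta)|\le C_\omega|\zeta-\eta|^\omega,\qquad\zeta\in S .
\end{equation}
This is true for $\omega=\alpha$. Assume it for some $\omega$, and let $0<\mu<\min\{1,\omega+\alpha\}$. By \eqref{gain} and Lemma \ref{poisson}, $|\nabla^2q(x)|\le C|x-\eta|^\mu d(x)^{-2}$. Let $r=|x-\eta|\le\kappa/2$ and $d=d(x)\le r$. Differentiate \eqref{transport} and integrate along the segment $x-s\beta$. By \eqref{depth} and \eqref{second},
\[
|\nabla g(x)|\le C+C\int_0^{\kappa/2}\Big(\frac{(r+s)^\mu}{(d+s)^2}+(d+s)^{\alpha-1}\Big)ds\le C\,\frac{r^\mu}{d}.
\]
We also have $|\nabla g(x)|\le Cd^{\alpha-1}$ by \eqref{second}. Hence, for every $\theta\in(0,1)$,
\[
|\nabla g(x)|\le Cr^{(1-\theta)\mu}d^{\theta\alpha-1}.
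\]
Let $\zeta\in S$ with $t=|\zeta-\eta|\le\kappa/4$, and consider the polygonal path with vertices $\zeta$, $(1-t)\zeta$, $(1-t)\eta$, $\eta$. Along it $r\le2t$, and the integral of $d^{\theta\alpha-1}$ is bounded independently of $\zeta$. So $|g(\zeta)|\le Ct^{(1-\theta)\mu}$. Thus \eqref{claim} holds for every exponent below $\min\{1,\omega+\alpha\}$, and finitely many repetitions prove the claim.

Taking $\omega=1-\alpha/2$, we get $|q(\zeta)|\le C|\zeta-\eta|^{1+\alpha/2}$ on $S$. Put $x_s=\eta-s\beta$. By Lemma \ref{poisson} and \eqref{depth}, $\nabla q(x_s)$ tends to a multiple of $\eta$ as $s\to0$. Therefore $\partial_\xi q(x_s)\to0$. On the other hand, $Jx_s=\xi-sJ\beta$ and $J\xi=-\eta$, so \eqref{second} yields
\[
\partial_\xi q(x_s)=\partial_\beta\partial_\xi^2W(x_s)+O(s^\alpha)-\ip{Df(x_s)\beta}{\eta}.
\]
The last inner product tends to $a_\eta$. Consequently
\[
\frac{d}{ds}\,\partial_\xi^2W(x_s)\longrightarrow-a_\eta<0\qquad(s\to0).
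\]
Since $\partial_\xi^2W(x_s)\to\ip{Df(\eta)\xi}{\xi}=0$, we get $\partial_\xi^2W(x_s)<0$ for small $s>0$. This contradicts the convexity of $W$.

\smallskip
We have shown that $Df$ is continuous and positive definite on $\overline B$. So $c'\,\Id\le Df\le c\,\Id$ for some $c'>0$. Integrating along segments gives
\[
c'|x-y|\le|f(x)-f(y)|\le c|x-y|,\qquad x,y\in\overline B,
\]
and the ratio of the extreme singular values of $Df$ is at most $c/c'$.
\end{proof}

\end{document}
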